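\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\St}{\mathcal S}
\newcommand{\1}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ex}{\mathbb E}
\renewcommand{\Re}{\operatorname{Re}}

\title{Entropy accumulation and device-independent key distribution\\
in von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the generalised entropy accumulation theorem on arbitrary von Neumann
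algebras. The adversary may hold any subalgebra of the total system, and no
tensor factorisation or finite-dimensional approximation is assumed. The proof
rests on a R\'enyi chain rule without regularisation. We obtain it by complex
interpolation when the output algebra is finite, and extend it by
Haagerup--Junge--Xu reduction. For matrix algebras it sharpens the chain rule of
Metger, Fawzi, Sutter and Renner: classical outputs need no purifying system,
and a bounded amount of signalling is allowed.

We then study device-independent quantum key distribution in the commuting
operator model. We prove security against general attacks by devices with
memory. The key rate is the one given by the single-round conditional entropy,
and the errors are exponentially small.
\end{abstract}

\section{Introduction}

Device-independent cryptography bases security on observed statistics and not on
a description of the apparatus. Key rates were first computed for devices that
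behave identically and independently in every round \cite{Pironio}, and security
for devices with memory followed in \cite{VV,MS}. The entropy accumulation
theorem of Dupuis, Fawzi and Renner \cite{DFR} showed that, under a Markov
condition, the entropy produced by a sequential process is bounded below by a
sum of single-round entropies. It led to security proofs against general attacks
at the rate known for independent rounds \cite{ARV}.

Metger, Fawzi, Sutter and Renner \cite{MFSR} replaced the Markov condition by a
non-signalling condition, which lets the adversary update her side information
in every round. Sharper finite-size bounds come from weighted R\'enyi entropies
\cite{ZFK,AHT}, from multi-index Schatten norms \cite{FKRV}, from marginal
constraints \cite{AT} and from improved chain rules in the Markov setting
\cite{WBF}. These theorems are proved for finite-dimensional systems.

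For an uncharacterised device, finite dimension is a real assumption. Some
correlations of commuting measurements are not limits of finite-dimensional ones
\cite{MIP}, so the assumption cannot be removed by approximation. Parts of the
theory are already available on von Neumann algebras. These include smooth
entropies and privacy amplification \cite{BFS}, sandwiched R\'enyi divergences
\cite{Jen,BST} and single-round entropy bounds \cite{BFF}. Ko\ss mann,
Schwonnek, Liu and Cheng \cite{KSLC} treat device-independent key distribution
in the commuting operator framework. The closest result to ours is due to Fawzi,
Gao and Rahaman \cite{FGR}. They prove equipartition theorems and a chain rule,
and they bound the smooth max-relative entropy of a sequential process by a sum
of channel divergences. To our knowledge, no accumulation theorem on von Neumann
algebras has covered a memory hidden from the adversary together with
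conditioning on a statistical test. A device-independent security proof needs
both.

Our first result is such a theorem. After round $i$ the total system is a von
Neumann algebra $\N_i$, and the adversary holds a subalgebra $\E_i\subseteq\N_i$.
Round $i$ is a channel $\Lambda_i:\A_i\otimes\N_i\to\N_{i-1}$ with a
finite-dimensional output $\A_i$. It is non-signalling if
$\Lambda_i(\1\otimes\E_i)\subseteq\E_{i-1}$. For $1<\alpha<2$ we prove
\[
 H^\downarrow_\alpha(\A_1\cdots\A_n|\E_n)\ \ge\
 \sum_{i=1}^n\ \inf\ H^\uparrow_{1/(2-\alpha)}(\A_i|\B_i\E_i),
\]
where each infimum runs over the inputs of one round. The reference $\B_i$ is a
copy of the earlier outputs, and it is absent when they are classical.
Theorem~\ref{thm:eat} and its corollaries also allow tests and bounded leakage.
The finite-dimensional proof in \cite{MFSR} passes through many copies of the
channel and a regularised Uhlmann theorem, using spectral pinching and
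permutation symmetry. Our proof works with a single copy.

The method comes from Lin, Qiu and Zhang \cite{LQZ}. To compute smoothing and
decoupling exponents, they prove dimension-free estimates for bounded invertible
densities in tracial algebras, and they recover the general case by
Haagerup--Junge--Xu reduction. Applying the reduction to the whole process would
not preserve the non-signalling condition. We therefore apply it only to the
output of one round and leave the inclusion $\E_{i-1}\subseteq\N_{i-1}$
untouched. The tracial estimate is then a three-lines argument. One boundary line
is controlled by the non-signalling condition and the other by the single-round
entropy. Interpolation has been used for R\'enyi inequalities and chain rules in
\cite{Beigi,Dup15,FKRV}.

Our second result concerns key distribution. For an honest behaviour $p_0$, let
$R(p_0)$ be the least conditional entropy of Alice's outcome among commuting
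operator strategies with behaviour arbitrarily close to $p_0$.
Theorem~\ref{thm:diqkd} shows that every rate below
\[
 R(p_0)-H(A|B)_{p_0}
\]
is achievable against general attacks. This is the Devetak--Winter expression
\cite{DW} for the worst single-round strategy.

Section~\ref{sec:pre} collects the tools. The chain rule is proved in
Section~\ref{sec:chain} and the accumulation theorem in Section~\ref{sec:eat}.
Section~\ref{sec:di} gives the security proof.

\section{Preliminaries}\label{sec:pre}

\subsection{Noncommutative $L^p$-spaces}

For a von Neumann algebra $\M$ we write $\M_*^+$ for the normal positive
functionals, $\St(\M)$ for the normal states and $s(\rho)$ for the support of
$\rho$. Subalgebras share the unit, and $\otimes$ is the von Neumann tensor
product. A channel is a normal unital completely positive map. It acts on
functionals by composition.

We use Haagerup's spaces $L^p(\M)$ and identify a normal functional with its
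density in $L^1(\M)$. Powers of densities are taken on their supports. The
algebra acts on $L^2(\M)$ by left multiplication, and a vector $\xi$ induces the
functional with density $\xi\xi^*$. If $\M$ has a faithful normal finite trace,
these are the usual tracial spaces. We call a positive element of such an algebra
\emph{regular} if it is bounded and has a bounded inverse.

We need one standard analytic family \cite{Kosaki,Hiai}. Let
$\sigma,\vartheta\in\M_*^+$ with $s(\vartheta)\le s(\sigma)$, and let
$\Delta_{\sigma,\vartheta}$ be the relative modular operator. Then
\begin{equation}\label{eq:family}
 z\longmapsto \sigma^{(1-z)/2}\vartheta^{z/2}
 =\Delta_{\sigma,\vartheta}^{(1-z)/2}\vartheta^{1/2}\in L^2(\M)
\end{equation}
is bounded and continuous on $0\le\Re z\le1$ and analytic inside. For real $u$,
the Connes cocycle $\sigma^{-iu}\vartheta^{iu}$ is a contraction in $\M$.

\subsection{R\'enyi divergences and conditional entropies}

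Logarithms are natural. For $p>1$ put $\kappa_p=(p-1)/(2p)$. Given
$\rho,\sigma\in\M_*^+$, define
\[
 Q_p(\rho\|\sigma)=\|h\|_p^p
 \quad\text{if }\rho=\sigma^{\kappa_p}h\sigma^{\kappa_p}
 \text{ with }h\in L^p(\M)_+,\ s(h)\le s(\sigma),
\]
and $Q_p(\rho\|\sigma)=\infty$ if there is no such $h$. For a state $\rho$, the
sandwiched R\'enyi divergence is $D_p=(p-1)^{-1}\ln Q_p$. Araki's relative
entropy is denoted by $D$. The following facts are in \cite{Jen,Hiai}.
\begin{enumerate}
\item[(Q1)] $Q_p$ and $D$ do not increase when both arguments are composed with
the same channel.
\item[(Q2)] $Q_p(a\rho\|b\sigma)=a^pb^{1-p}Q_p(\rho\|\sigma)$ for $a,b>0$.
Moreover $Q_p$ is increasing in $\rho$, and $Q_p$ and $D$ are additive over
finite direct sums.
\item[(Q3)] $Q_p$ is jointly lower semicontinuous for the predual norm.
\item[(Q4)] $Q_p(\rho\|\sigma)\le\|\Delta_{\rho,\sigma}^{p/2}\sigma^{1/2}\|^2$
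when $s(\rho)\le s(\sigma)$. That is, the Petz divergence dominates the
sandwiched one.
\end{enumerate}
Throughout the paper,
\[
 1<\alpha<2,\qquad \gamma=\alpha-1,\qquad \beta=\frac1{2-\alpha}.
\]
Thus $(\beta-1)/\beta=\gamma$, $\kappa_\alpha=\gamma/(2\alpha)$ and
$\kappa_\beta=\gamma/2$.

Let $\A$ be a finite-dimensional $C^*$-algebra, and let $\Tr$ be the trace that
equals $1$ on minimal projections. For $\chi\in\St(\A\otimes\E)$ with marginal
$\chi_\E$, put
\begin{gather*}
 H(\A|\E)_\chi=-D(\chi\|\Tr\otimes\chi_\E),\qquad
 H_p^\downarrow(\A|\E)_\chi=-D_p(\chi\|\Tr\otimes\chi_\E),\\
 H_p^\uparrow(\A|\E)_\chi=-\inf_{\tau\in\St(\E)}D_p(\chi\|\Tr\otimes\tau).
\end{gather*}
The smooth min-entropy $H^\varepsilon_{\min}(\A|\E)_\chi$ is the supremum of all
$k$ such that $\tilde\chi\le e^{-k}\Tr\otimes\tau$ for some state $\tau$ and some
subnormalised $\tilde\chi$ within purified distance $\varepsilon$ of $\chi$
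\cite{BFS}. On any von Neumann algebra, the purified distance from a state $\chi$
to the subnormalised functionals below $e^\lambda\sigma$ is at most
$2\exp(-\gamma(\lambda-D_\alpha(\chi\|\sigma))/2)$; see \cite[Section~3]{LQZ} and
also \cite{FGR}. Hence
\begin{equation}\label{eq:smooth}
 H^\varepsilon_{\min}(\A|\E)_\chi\ge
 H_\alpha^\uparrow(\A|\E)_\chi-\gamma^{-1}\ln(4/\varepsilon^2).
\end{equation}

For a self-adjoint $F$ in the centre of $\A$, write $\Tr_F=\Tr(e^{-F}\,\cdot\,)$.
The next estimate is uniform in $\E$. It adapts an argument of \cite{TCR} and is
proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:cont}
Suppose that $\Tr\1\le d$ and $\|F\|\le f$, and put $v=1+f+\ln(2d)$. For every
$\chi\in\St(\A\otimes\E)$ and $0<s\le1/(2v)$,
\[
 D_{1+s}(\chi\|\Tr_F\otimes\chi_\E)\le\chi(F)-H(\A|\E)_\chi+2sv^2 .
\]
\end{lemma}

\subsection{Haagerup--Junge--Xu reduction}

We use the reduction theorem \cite[Section~2]{HJX} in the following form.

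\begin{proposition}\label{prop:hjx}
Let $\sigma\in\M_*^+$ be faithful. There are von Neumann algebras $\M_m$ with
faithful normal finite traces, and channels $J_m:\M_m\to\M$ and
$I_m:\M\to\M_m$, such that
\begin{enumerate}
\item[(i)] $\sigma\circ J_m$ has a regular density;
\item[(ii)] $\psi\circ J_m\circ I_m\to\psi$ in norm for every $\psi\in\M_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal R$ be the crossed product of $\M$ by the modular group of $\sigma$,
restricted to the dyadic rationals. Let $E:\mathcal R\to\M$ be the canonical
conditional expectation and put $\hat\sigma=\sigma\circ E$. The construction in
\cite{HJX} gives increasing subalgebras $\M_m\subseteq\mathcal R$ with weakly
dense union, and conditional expectations $E_m:\mathcal R\to\M_m$ preserving
$\hat\sigma$. It also gives bounded self-adjoint $a_m\in\M_m$ such that
$\hat\sigma(e^{-a_m}\,\cdot\,)$ is a trace on $\M_m$.

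Take $J_m=E|_{\M_m}$ and $I_m=E_m|_\M$. The density in (i) is $e^{a_m}$.
Martingale convergence gives $\psi\circ E\circ E_m\to\psi\circ E$ in norm, and
restriction to $\M$ gives (ii).
\end{proof}

\section{A R\'enyi chain rule in von Neumann algebras}\label{sec:chain}

In this section $\E\subseteq\N$, $\A$ and $\F$ are von Neumann algebras, and
$\nu\in\A_*^+$ is faithful. We fix a channel $\Lambda:\A\otimes\F\to\N$ and a
normal positive map $\Gamma:\F\to\E$ such that
\begin{equation}\label{eq:dom}
 \Lambda(\1\otimes x)\le\Gamma(x),\qquad x\in\F_+ .
\end{equation}
The adversary holds $\E$ before the channel and $\F$ after it. Non-signalling is
the case of equality in \eqref{eq:dom}. Define
\[
 C(\Lambda,\nu)=\sup_{\omega\in\St(\N)}\ \inf_{\tau\in\St(\F)}
 D_\beta(\omega\circ\Lambda\,\|\,\nu\otimes\tau).
\]
Our aim is to prove, for nonzero $\rho\in\N_*^+$ and $\sigma\in\E_*^+$, that
\begin{equation}\label{eq:chain}
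 Q_\alpha\bigl(\rho\circ\Lambda\,\|\,\nu\otimes(\sigma\circ\Gamma)\bigr)
 \le e^{\gamma C(\Lambda,\nu)}\,Q_\alpha(\rho|_\E\,\|\,\sigma).
\end{equation}
Only the restriction of $\rho$ to $\E$ appears on the right. We first treat
finite output algebras.

\subsection{A tracial norm estimate}

Assume that $\A$ and $\F$ carry faithful normal finite traces, and give
$\A\otimes\F$ the product trace. All three traces are denoted by $\tr$. If
$\varphi\in\A\otimes\F$ is regular, then so is its partial trace
$\varphi_\F=(\tr\otimes\id)(\varphi)$.

\begin{lemma}\label{lem:tracial}
For every regular $\varphi\in\A\otimes\F$ and every $\tau\in L^1(\F)_+$,
\[
 \bigl\|\varphi^{\gamma/2}\bigl(\1\otimes\varphi_\F^{-\gamma/2}\tau^{\gamma/2}\bigr)
 \bigr\|_{2/\gamma}\le(\tr\tau)^{\gamma/2}.
\]
\end{lemma}

\begin{proof}
Suppose first that $\tau$ is regular. The function
$g(z)=\varphi^{z/2}(\1\otimes\varphi_\F^{-z/2}\tau^{z/2})$ is entire and bounded
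on $0\le\Re z\le1$. It is unitary for $\Re z=0$. For $\Re z=1$,
\[
 \|g(z)\|_2^2
 =\tr\bigl[\varphi\,(\1\otimes\varphi_\F^{-z/2}\tau\varphi_\F^{-\bar z/2})\bigr]
 =\tr\bigl[\varphi_\F\,\varphi_\F^{-z/2}\tau\varphi_\F^{-\bar z/2}\bigr]=\tr\tau .
\]
Interpolation between $L^\infty$ and $L^2$ gives the claim at $z=\gamma$.

For general $\tau$, use $\tau_k=\min\{\max\{\tau,1/k\},k\}$. Since the trace is
finite, dominated convergence gives $\tau_k^{\gamma/2}\to\tau^{\gamma/2}$ in
$L^{2/\gamma}$ and $\tr\tau_k\to\tr\tau$.
\end{proof}

\subsection{The chain rule for finite output algebras}

\begin{proposition}\label{prop:finite}
Suppose that $\A$ and $\F$ carry faithful normal finite traces for which $\nu$
and $\sigma'=\sigma\circ\Gamma$ have regular densities. Then \eqref{eq:chain}
holds. The inclusion $\E\subseteq\N$ is arbitrary.
\end{proposition}

\begin{proof}
We may assume that the right side is finite. By (Q2) we may rescale $\rho$ so
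that $Q_\alpha(\rho|_\E\|\sigma)=1$. Write $C=C(\Lambda,\nu)$ and
$\kappa=\kappa_\alpha$, and put
\[
 X=(\nu\otimes\sigma')^{-\kappa}\,(\rho\circ\Lambda)\,(\nu\otimes\sigma')^{-\kappa}
 \in L^1(\A\otimes\F)_+ .
\]
The left side of \eqref{eq:chain} is $\|X\|_\alpha^\alpha$. By H\"older duality,
$\|X\|_\alpha$ is the supremum of $\tr(\varphi^{2\kappa}X)$ over regular $\varphi$
with $\tr\varphi=1$. This also holds when the norm is infinite, as one sees by
taking $\varphi$ proportional to $\min\{\max\{X,1/k\},k\}^\alpha$. It therefore
suffices to fix such a $\varphi$ and prove
\begin{equation}\label{eq:goal}
 \tr(\varphi^{2\kappa}X)\le e^{\gamma C/\alpha}.
\end{equation}

\smallskip\noindent\emph{Step 1: a family of input vectors.}
By our normalisation, $\rho|_\E=\sigma^\kappa\vartheta^{1/\alpha}\sigma^\kappa$
for a state $\vartheta$ on $\E$ with $s(\vartheta)\le s(\sigma)$. Let
$\xi(z)=\sigma^{(1-z)/2}\vartheta^{z/2}\in L^2(\E)$ be the family
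\eqref{eq:family}. The vector $\xi(1/\alpha)$ induces $\rho|_\E$.

Let $\psi\in L^2(\N)$ induce $\rho$. The map $x\xi(1/\alpha)\mapsto x\psi$,
$x\in\E$, is isometric. Extend it by zero on the orthogonal complement of its
domain. This gives a contraction $W:L^2(\E)\to L^2(\N)$ with $Wx=xW$ for all
$x\in\E$. Put $\psi(z)=W\xi(z)$, and let $\omega_z\in\N_*^+$ be the functional
induced by $\psi(z)$. Then $\omega_{1/\alpha}=\rho$.

For real $u$, the element $c_u=\sigma^{-iu/2}\vartheta^{iu/2}$ is a contraction,
and $\xi(iu)=\sigma^{1/2}c_u$, $\xi(1+iu)=c_u\vartheta^{1/2}$. Since $W$ is a
contraction that intertwines $\E$, we obtain
\begin{equation}\label{eq:input}
 \omega_{iu}|_\E\le\sigma,\qquad \omega_{1+iu}(\1)\le1 .
\end{equation}

\smallskip\noindent\emph{Step 2: a family of output operators.}
Define
\[
 b(z)=\varphi^{\gamma z/2}
 \Bigl(\nu^{-\gamma z/2}\otimes\varphi_\F^{(1-\alpha z)/2}\,\sigma'^{\,(z-1)/2}\Bigr)
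 \in\A\otimes\F .
\]
All four densities are regular, so $b$ is entire and bounded on the strip. Choose
a Stinespring representation $\Lambda=V^*\pi(\cdot)V$ and put
$\Phi(z)=\pi(b(z))V\psi(z)$. This vector-valued function is bounded and
continuous on the strip and analytic inside. It satisfies
\[
 \|\Phi(z)\|^2=(\omega_z\circ\Lambda)\bigl(b(z)^*b(z)\bigr).
\]
Since $b(1/\alpha)=\varphi^\kappa(\nu\otimes\sigma')^{-\kappa}$, we have
$\|\Phi(1/\alpha)\|^2=\tr(\varphi^{2\kappa}X)$.

\smallskip\noindent\emph{Step 3: the line $\Re z=0$.}
Here the powers of $\varphi$ and $\nu$ are unitary. Hence
$b(iu)^*b(iu)=\1\otimes x$, where
\[
 x=\sigma'^{\,(-iu-1)/2}\,\varphi_\F\,\sigma'^{\,(iu-1)/2}\in\F_+ .
\]
By \eqref{eq:dom} and \eqref{eq:input},
\[
 \|\Phi(iu)\|^2\le\omega_{iu}(\Gamma(x))\le\sigma(\Gamma(x))
 =\tr(\sigma'x)=\tr\varphi_\F=1 .
\]

\smallskip\noindent\emph{Step 4: the line $\Re z=1$.}
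Let $z=1+iu$ and $\chi=\omega_z\circ\Lambda$. Take any $\tau\in\St(\F)$ with
$Q_\beta(\chi\|\nu\otimes\tau)<\infty$. Since $\kappa_\beta=\gamma/2$, we can
write
\[
 \chi=(\nu\otimes\tau)^{\gamma/2}\,k\,(\nu\otimes\tau)^{\gamma/2},\qquad
 \|k\|_\beta=Q_\beta(\chi\|\nu\otimes\tau)^{1/\beta}.
\]
H\"older's inequality with $\frac12=\frac\gamma2+\frac1{2\beta}$ gives
\[
 \|\Phi(z)\|^2=\bigl\|b(z)(\nu\otimes\tau)^{\gamma/2}k^{1/2}\bigr\|_2^2
 \le\bigl\|b(z)(\nu\otimes\tau)^{\gamma/2}\bigr\|_{2/\gamma}^2\,\|k\|_\beta .
\]
Put $w=\varphi_\F^{-i\alpha u/2}\sigma'^{\,iu/2}$, a unitary in $\F$. Then
\[
 b(z)(\nu\otimes\tau)^{\gamma/2}
 =\varphi^{i\gamma u/2}\cdot
 \varphi^{\gamma/2}\bigl(\1\otimes\varphi_\F^{-\gamma/2}(w\tau w^*)^{\gamma/2}\bigr)
 \cdot\bigl(\nu^{-i\gamma u/2}\otimes w\bigr).
\]
The outer factors are unitary. By Lemma~\ref{lem:tracial}, the middle factor has
$L^{2/\gamma}$-norm at most $1$. Now take the infimum over $\tau$. Using
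$\omega_z(\1)\le1$, (Q2) and $(\beta-1)/\beta=\gamma$, we get
\[
 \|\Phi(1+iu)\|^2\le\inf_{\tau}Q_\beta(\chi\|\nu\otimes\tau)^{1/\beta}\le e^{\gamma C}.
\]

\smallskip\noindent\emph{Conclusion.}
The three-lines theorem gives $\|\Phi(1/\alpha)\|^2\le e^{\gamma C/\alpha}$. This
is \eqref{eq:goal}.
\end{proof}

\subsection{The chain rule for general output algebras}

\begin{theorem}\label{thm:chain}
Let $\E\subseteq\N$, $\A$ and $\F$ be von Neumann algebras, let $\nu\in\A_*^+$ be
faithful, and let $\Lambda$ and $\Gamma$ satisfy \eqref{eq:dom}. Then
\eqref{eq:chain} holds for all nonzero $\rho\in\N_*^+$ and $\sigma\in\E_*^+$. In
particular, if $\rho$ is a state, then
\[
 D_\alpha\bigl(\rho\circ\Lambda\,\|\,\nu\otimes(\sigma\circ\Gamma)\bigr)
 \le D_\alpha(\rho|_\E\|\sigma)
 +\sup_{\omega\in\St(\N)}\inf_{\tau\in\St(\F)}
 D_{1/(2-\alpha)}(\omega\circ\Lambda\,\|\,\nu\otimes\tau).
\]
\end{theorem}

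\begin{proof}
We may assume that the right side of \eqref{eq:chain} is finite. Then
$s(\rho|_\E)\le s(\sigma)$. Put $\chi=\rho\circ\Lambda$ and
$\sigma'=\sigma\circ\Gamma$.

The hypotheses are stable under separate processing of the two outputs. Indeed,
let $J:\tilde\A\to\A$ and $J':\tilde\F\to\F$ be channels. The maps
$\Lambda\circ(J\otimes J')$ and $\Gamma\circ J'$ again satisfy \eqref{eq:dom},
and (Q1) gives
\begin{equation}\label{eq:mono}
 C\bigl(\Lambda\circ(J\otimes J'),\,\nu\circ J\bigr)\le C(\Lambda,\nu).
\end{equation}

We first make $\sigma'$ faithful. Let $e=s(\sigma')$. Then
$\sigma(\Gamma(\1-e))=0$, and so $\rho(\Gamma(\1-e))=0$. By \eqref{eq:dom},
$\chi$ is supported in $\1\otimes e$. In particular $e\ne0$. Choose
$\zeta\in\St(e\F e)$, and take $J=\id$ and $J'(x)=x+\zeta(x)(\1-e)$ for
$x\in e\F e$. Composition with $J\otimes J'$ restricts $\chi$ and
$\nu\otimes\sigma'$ to a corner that supports both. This does not change the left
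side of \eqref{eq:chain}. By \eqref{eq:mono}, we may therefore assume that
$\sigma'$ is faithful.

Apply Proposition~\ref{prop:hjx} to $(\A,\nu)$ and to $(\F,\sigma')$. Denote the
resulting channels by $J_m,I_m$ and $J'_m,I'_m$. Proposition~\ref{prop:finite}
and \eqref{eq:mono} give, for every $m$,
\[
 Q_\alpha\bigl(\chi\circ(J_m\otimes J'_m)\,\big\|\,
 (\nu\otimes\sigma')\circ(J_m\otimes J'_m)\bigr)
 \le e^{\gamma C(\Lambda,\nu)}Q_\alpha(\rho|_\E\|\sigma).
\]
By (Q1), the same bound holds with $J_m\otimes J_m'$ replaced by
$T_m=J_mI_m\otimes J'_mI'_m$. The preadjoints of the $T_m$ are contractions, and
they converge to the identity on product functionals. Product functionals span a
dense subspace of $(\A\otimes\F)_*$. Hence $\chi\circ T_m\to\chi$ and
$(\nu\otimes\sigma')\circ T_m\to\nu\otimes\sigma'$ in norm. Property (Q3)
completes the proof.
\end{proof}

\begin{remark}
The order $\beta=1/(2-\alpha)$ cannot be lowered. Take $\N=\E=\mathbb C$ and
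$\nu=\Tr$. Let $\Lambda$ prepare a pure state of two qubits whose Schmidt
distribution $P$ has full support and is not uniform. Write $H_t(P)$ for its
R\'enyi entropies. The left side in Theorem~\ref{thm:chain} equals
$H_{1/\alpha}(P)$. With an order $p>1$ in place of $\beta$, the right side equals
$H_{p/(2p-1)}(P)$. The two sides agree for $p=\beta$, and the inequality fails
for $p<\beta$.
\end{remark}

\section{Entropy accumulation in von Neumann algebras}\label{sec:eat}

A \emph{sequential process} consists of inclusions $\E_i\subseteq\N_i$ for
$0\le i\le n$, a state $\rho_0\in\St(\N_0)$, finite-dimensional $C^*$-algebras
$\A_i$ and channels
\[
 \Lambda_i:\A_i\otimes\N_i\to\N_{i-1},\qquad 1\le i\le n .
\]
Write $\A^i=\A_1\otimes\cdots\otimes\A_i$. The state on $\A^i\otimes\N_i$ after
round $i$ is $\rho_i=\rho_{i-1}\circ(\id\otimes\Lambda_i)$. In all divergences
and entropies below, $\rho_i$ is restricted to $\A^i\otimes\E_i$.

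We say that round $i$ has \emph{leakage at most} $\lambda_i$ if there is a normal
completely positive map $\Gamma_i:\E_i\to\E_{i-1}$ such that
\[
 \Gamma_i-\Lambda_i(\1\otimes\cdot\,)\ \text{is completely positive on }\E_i,
 \qquad \Gamma_i(\1)\le e^{\lambda_i}\1 .
\]
A non-signalling round has $\lambda_i=0$, with
$\Gamma_i=\Lambda_i(\1\otimes\cdot\,)$.

Test outcomes are recorded in the classical part of $\A_i$. As in
\cite{ZFK,AHT}, they enter through a \emph{score}, which is a self-adjoint
element $F_i$ of the centre of $\A_i$. Put $F=F_1+\dots+F_n$.

Let $\B_i=\mathbb C$ if $\A^{i-1}$ is commutative, and $\B_i=\A^{i-1}$ otherwise.
Let $\Sigma_i$ be the set of states $\omega\circ(\id\otimes\Lambda_i)$ with
$\omega\in\St(\B_i\otimes\N_{i-1})$, restricted to
$\A_i\otimes\B_i\otimes\E_i$. The single-round quantity is
\[
 h_i=-\sup_{\chi\in\Sigma_i}\ \inf_{\tau\in\St(\B_i\otimes\E_i)}
 D_\beta(\chi\,\|\,\Tr_{F_i}\otimes\tau).
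\]
For $F_i=0$ it equals
$\inf_{\chi\in\Sigma_i}H_\beta^\uparrow(\A_i|\B_i\E_i)_\chi$.

\begin{theorem}\label{thm:eat}
Put $\sigma_0=\rho_0|_{\E_0}$ and $\sigma_i=\sigma_{i-1}\circ\Gamma_i$. Then
\[
 D_\alpha(\rho_n\,\|\,\Tr_F\otimes\sigma_n)\le-\sum_{i=1}^nh_i .
\]
In particular, if all rounds are non-signalling, then
\[
 H_\alpha^\downarrow(\A^n|\E_n)_{\rho_n}\ge
 \sum_{i=1}^n\inf_{\chi\in\Sigma_i}H^\uparrow_{1/(2-\alpha)}(\A_i|\B_i\E_i)_\chi .
\]
\end{theorem}

\begin{proof}
Let $\nu^i=\Tr_{F_1}\otimes\cdots\otimes\Tr_{F_i}$ and
$q_i=Q_\alpha(\rho_i\|\nu^i\otimes\sigma_i)$. Then $q_0=1$, and it suffices to
show that $q_i\le e^{-\gamma h_i}q_{i-1}$.

Suppose that $\B_i=\A^{i-1}$. Apply Theorem~\ref{thm:chain} with
\[
 \N=\B_i\otimes\N_{i-1},\quad \E=\B_i\otimes\E_{i-1},\quad
 \A=\A_i,\quad \F=\B_i\otimes\E_i,
\]
and with $\Lambda=\id\otimes\Lambda_i$, $\Gamma=\id\otimes\Gamma_i$,
$\nu=\Tr_{F_i}$, $\rho=\rho_{i-1}$ and $\sigma=\nu^{i-1}\otimes\sigma_{i-1}$.
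Condition \eqref{eq:dom} follows from the complete positivity of
$\Gamma_i-\Lambda_i(\1\otimes\cdot\,)$, and $C(\Lambda,\nu)=-h_i$. This gives the
claim.

Suppose instead that $\A^{i-1}$ is commutative. Then $\rho_{i-1}$ is a finite
direct sum of functionals $\rho^a\in(\N_{i-1})_*^+$, indexed by the past outputs
$a$. Apply \eqref{eq:chain} to $\Lambda_i$, $\Gamma_i$ and each nonzero $\rho^a$,
with $\sigma=\nu^{i-1}(a)\sigma_{i-1}$. Summing over $a$ and using (Q2) gives the
claim again.

For the last assertion take $F_i=0$. Non-signalling gives
$\sigma_n=\rho_n|_{\E_n}$.
\end{proof}

We next condition on a test. An \emph{event of score at least $r$} is a central
projection $p\in\A^n$ with $Fp\ge rp$. Put $\lambda=\lambda_1+\dots+\lambda_n$.

\begin{corollary}\label{cor:event}
Let $p$ be an event of score at least $r$. There is $\tau\in\St(\E_n)$ such that
every $\tilde\rho\in(\A^n\otimes\E_n)_*^+$ with
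$\tilde\rho\le\rho_n(p\,\cdot\,)$ satisfies
\[
 Q_\alpha(\tilde\rho\,\|\Tr\otimes\tau)\le
 \exp\Bigl(-\gamma\Bigl(r+\sum_{i}h_i-\lambda\Bigr)\Bigr).
\]
\end{corollary}

\begin{proof}
Let $p_j$ be the minimal central projections of $\A^n$, and write $Fp_j=f_jp_j$.
By (Q2),
\[
 Q_\alpha(\rho_n\|\Tr_F\otimes\sigma_n)
 =\sum_je^{\gamma f_j}Q_\alpha\bigl(\rho_n(p_j\,\cdot\,)\|\Tr\otimes\sigma_n\bigr)
 \ge e^{\gamma r}Q_\alpha(\tilde\rho\|\Tr\otimes\sigma_n).
\]
Take $\tau=\sigma_n/\sigma_n(\1)$. Since $\sigma_n(\1)\le e^\lambda$, the claim
follows from (Q2) and Theorem~\ref{thm:eat}.
\end{proof}

\begin{corollary}\label{cor:min}
Suppose that $\Tr\1_{\A_i}\le d$ and $\|F_i\|\le f$ for all $i$, and that
\begin{equation}\label{eq:tradeoff}
 H(\A_i|\B_i\E_i)_\chi\ge\chi(F_i),\qquad \chi\in\Sigma_i .
\end{equation}
Let $p$ be an event of score at least $r$ and probability $P=\rho_n(p)>0$. Let
$0<\varepsilon<1$, $v=1+f+\ln(2d)$ and $L=\ln(4/(\varepsilon^2P^2))$. If
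$n\ge2L$, then the conditioned state $\rho_n(p\,\cdot\,)/P$ satisfies
\[
 H_{\min}^\varepsilon(\A^n|\E_n)\ge r-\lambda-2v\sqrt{2nL}-L .
\]
\end{corollary}

\begin{proof}
Take $\beta=1+s$ with $s=\sqrt{L/(2n)}/v\le1/(2v)$. Then $1/\gamma=1+1/s$.
Lemma~\ref{lem:cont} and \eqref{eq:tradeoff} give $h_i\ge-2sv^2$. By
Corollary~\ref{cor:event} and (Q2), the conditioned state has
\[
 H_\alpha^\uparrow(\A^n|\E_n)\ge r-\lambda-2nsv^2-\frac\alpha\gamma\ln\frac1P .
\]
Since $\alpha<2$, inequality \eqref{eq:smooth} gives
$H^\varepsilon_{\min}\ge r-\lambda-2nsv^2-L/s-L$. Substituting $s$ finishes the
proof.
\end{proof}

\begin{remark}
For matrix algebras and non-signalling rounds, the chain rule of \cite{MFSR} has
the single-round term $\inf H_\beta^\downarrow(A_i|E_i\tilde E)$, where
$\tilde E$ purifies the input. By (Q1), our term
$\inf H_\beta^\uparrow(\A_i|\B_i\E_i)$ is at least as large. Optimised entropies
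also occur in the chain rules of \cite{AHT,FKRV,AT}. We do not extend the
marginal constraints of \cite{AT}, or the refinement of \cite{WBF} that is
specific to the Markov setting.
\end{remark}

\section{Device-independent key distribution with commuting operators}\label{sec:di}

Fix finite input sets $\mathsf X,\mathsf Y$, finite output sets
$\mathsf A,\mathsf B$, and key-generating inputs $x_*,y_*$. A \emph{commuting
strategy} consists of POVMs $(M_{a|x})_a$ and $(N_{b|y})_b$, a von Neumann
algebra $\E$ and a normal state $\omega$, all on one Hilbert space. Every
$M_{a|x}$ commutes with every $N_{b|y}$, and both commute with $\E$. The
\emph{behaviour} of the strategy is $p(ab|xy)=\omega(M_{a|x}N_{b|y})$. We write
$H(A|\E)$ for the conditional entropy of the state
$\bigoplus_a\omega(M_{a|x_*}\,\cdot\,)|_\E$. For a behaviour $p_0$ of such a
strategy, put
\[
 R(p_0)=\lim_{\delta\downarrow0}\ \inf\bigl\{H(A|\E):\ \|p-p_0\|\le\delta\bigr\},
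\]
where the infimum runs over commuting strategies. Let $H(A|B)_{p_0}$ be the
Shannon conditional entropy of $p_0(\cdot\,\cdot|x_*y_*)$.

In each round the honest parties draw a fresh bit $t$ and inputs $x,y$ from a
distribution $\mu$. With probability $q$ they set $t=1$ and choose $x,y$
uniformly. Otherwise $(t,x,y)=(0,x_*,y_*)$.

A \emph{general attack} is a sequential process with classical outputs
$(t,x,y,a,b)$ whose rounds have the following form. For each $i$ there are
mutually commuting POVMs $M_{a|x},N_{b|y}\in\N_{i-1}\cap\E_{i-1}'$ and channels
$\Pi^{txy}:\E_i\to\E_{i-1}$, all depending on $i$, such that
\begin{equation}\label{eq:bell}
 \Lambda_i(\delta_{txyab}\otimes e)=\mu(t,x,y)\,M_{a|x}N_{b|y}\,\Pi^{txy}(e),
 \qquad e\in\E_i .
\end{equation}
Nothing is assumed about $\Lambda_i$ on the rest of $\N_i$. Thus the devices may
remember everything and communicate between rounds. The adversary may learn the
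inputs after each round, process her system, and send parts of it to the devices.
The outputs of the rounds do not flow to her.

At the end of a protocol, let $\tilde\rho_k$ be the subnormalised state of the
adversary on the event that the protocol accepts and Alice's key is
$k\in\{1,\dots,K\}$. This state includes all public messages. The \emph{secrecy
error} is $\sum_k\|\tilde\rho_k-K^{-1}\sum_j\tilde\rho_j\|$.

\begin{theorem}\label{thm:diqkd}
Let $p_0$ be the behaviour of a commuting strategy, and let
\[
 0<R_0<R(p_0)-H(A|B)_{p_0}.
\]
There are $c>0$ and, for all large $n$, protocols with $n$ rounds and key size
$K\ge e^{nR_0}$ with the following properties.
\begin{enumerate}
\item[(i)] Independent rounds with behaviour $p_0$ cause an abort with
probability at most $e^{-cn}$.
\item[(ii)] For every general attack, on arbitrary von Neumann algebras, the
secrecy error and the probability of accepting unequal keys are both at most
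$e^{-cn}$.
\end{enumerate}
\end{theorem}

The protocol is the usual spot-checking protocol; compare \cite{ARV}. Besides
Corollary~\ref{cor:event}, the proof needs a hashing bound.

\subsection{Privacy amplification}

The next lemma is Dupuis's R\'enyi bound \cite{Dup23}. His interpolation argument
applies to any von Neumann algebra, and we include it for completeness.

\begin{lemma}\label{lem:pa}
Let $S$ be a finite set, $\rho_s\in\E_*^+$ for $s\in S$, and $\tau\in\St(\E)$.
Let $G:S\to\{1,\dots,K\}$ be a random function with $\Pr[G(s)=G(s')]=1/K$ for
$s\ne s'$. Then
\[
 \Ex\sum_{k}\Bigl\|\sum_{s:\,G(s)=k}\rho_s-\frac1K\sum_s\rho_s\Bigr\|
 \le2K^{\gamma/\alpha}\Bigl(\sum_sQ_\alpha(\rho_s\|\tau)\Bigr)^{1/\alpha}.
\]
\end{lemma}

\begin{proof}
Assume that the right side is finite. After passing to the corner $s(\tau)$, we
may assume that $\tau$ is faithful. For $x_s\in L^p(\E)$ put
$y_k=\sum_s(1_{G(s)=k}-1/K)x_s$. The triangle inequality gives
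$\Ex\sum_k\|y_k\|_1\le2\sum_s\|x_s\|_1$. For $p=2$,
\[
 \Ex\sum_k\|y_k\|_2^2=\sum_{s,s'}\bigl(\Pr[G(s)=G(s')]-1/K\bigr)\langle x_s,x_{s'}\rangle
 \le\sum_s\|x_s\|_2^2 .
\]
The map $(x_s)\mapsto(y_k)$ has scalar coefficients, so it is compatible with
Kosaki's interpolation scale \cite{Kosaki}. Hence
\[
 \Bigl(\Ex\sum_k\|y_k\|_\alpha^\alpha\Bigr)^{1/\alpha}
 \le2\Bigl(\sum_s\|x_s\|_\alpha^\alpha\Bigr)^{1/\alpha}.
\]
Choose $x_s$ with $\rho_s=\tau^{\kappa_\alpha}x_s\tau^{\kappa_\alpha}$. The
functional inside the $k$th norm in the statement is
$\tau^{\kappa_\alpha}y_k\tau^{\kappa_\alpha}$, and its norm is at most
$\|y_k\|_\alpha$. H\"older's inequality in $(G,k)$ now gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:diqkd}}

Write $R=R(p_0)$ and $H_0=H(A|B)_{p_0}$. Choose $\eta>0$ with
$R-H_0-8\eta\ge R_0$. Then choose $0<q<1/2$ with
$2q\ln(|\mathsf A||\mathsf B|)\le\eta$.

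\smallskip\noindent\emph{Step 1: the score.}
The pairs $(p,H(A|\E))$ attained by commuting strategies form a convex set,
because direct sums of strategies average both coordinates. Hence $R(\cdot)$ is
the lower semicontinuous envelope of a convex function, and it is the supremum of
its affine minorants. Choose
\[
 g(p)=\sum_{a,b,x,y}g_{abxy}\,p(ab|xy)
\]
such that $g(p)\le H(A|\E)$ for every commuting strategy and $g(p_0)\ge R-\eta$.
The constant term has been absorbed by using the normalisation of $p$.

In round $i$ we record $s_i=(t,x,y,a,\bar b)$, where $\bar b=b$ if $t=1$ and
$\bar b={\perp}$ otherwise. Let $\A_i$ be the commutative algebra of functions of
$s_i$, and restrict $\Lambda_i$ accordingly. Define the score by
\[
 F_i=\frac{1-q}{q}\,|\mathsf X||\mathsf Y|\,g_{abxy}\quad\text{if }t=1,
 \qquad F_i=0\quad\text{if }t=0 .
\]
In a round with behaviour $p$, its mean is $(1-q)g(p)$. Put
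$r=n((1-q)g(p_0)-\eta)$.

\smallskip\noindent\emph{Step 2: the protocol.}
After the last round, all $(t,x,y)$ are announced. The parties abort if there are
more than $2qn$ tests. Otherwise Bob announces his test outcomes, so that Alice
knows $s=(s_1,\dots,s_n)$. She aborts if $F<r$.

Alice then sends a Slepian--Wolf syndrome of her outcomes at rate
$H_0+q\ln|\mathsf A|+\eta$. She also sends a random two-universal hash of $s$
with $\lceil e^{n\eta}\rceil$ values. Bob decodes $s$ and aborts if the hash of
his guess disagrees. Finally, both apply a public random function $G$ as in
Lemma~\ref{lem:pa}, with $K=\lceil e^{n(R-H_0-8\eta)}\rceil$.

For independent rounds with behaviour $p_0$, the first two aborts have
exponentially small probability by Hoeffding's inequality. The syndrome rate
exceeds the conditional entropy of Alice's outcome given Bob's data, so the
decoding error is exponentially small as well \cite{CK}. This proves (i). Under
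any attack, a wrong guess passes the hash check with probability at most
$e^{-n\eta}$.

\smallskip\noindent\emph{Step 3: the single-round bound.}
Fix a general attack. We may assume that $\E_i$ contains a copy of all $(t,x,y)$
used so far, because adjoining this classical register to $\E_i$ and $\N_i$
preserves the form \eqref{eq:bell}. Summing \eqref{eq:bell} over the outputs
gives
\[
 \Lambda_i(\1\otimes e)=\sum_{t,x,y}\mu(t,x,y)\,\Pi^{txy}(e)\in\E_{i-1}.
\]
Thus every round is non-signalling. The outputs are classical, so
$\B_i=\mathbb C$.

Let $\omega\in\St(\N_{i-1})$, and let $\chi\in\Sigma_i$ be its output. The data
$(M,N,\E_{i-1},\omega)$ form a commuting strategy, with some behaviour $p$. By
\eqref{eq:bell}, the adversary's output $\E_i$ arises from $(t,x,y)$ and
$\E_{i-1}$ by a channel. A classical register has nonnegative conditional
entropy, so we may drop the terms with $t=1$. Properties (Q1) and (Q2) give
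\[
 H(\A_i|\E_i)_\chi\ge H(\A_i|TXY\E_{i-1})\ge(1-q)H(A|\E_{i-1})
 \ge(1-q)g(p)=\chi(F_i).
\]
The number $v$ in Lemma~\ref{lem:cont} depends only on $g$, $q$ and the
alphabets. Fix $\beta>1$ with $\beta-1\le\min\{1/(2v),\eta/(2v^2)\}$, and put
$\alpha=2-1/\beta$. Then $h_i\ge-\eta$ for every round of every attack.

\smallskip\noindent\emph{Step 4: secrecy.}
Condition on the public randomness used for the syndrome and the hash check. It
is independent of the rounds. Let $\tilde\rho=\bigoplus_s\rho_s$ be the
subnormalised state on $\A^n\otimes\E_n$ on the event of acceptance. Acceptance
implies $F\ge r$, so Corollary~\ref{cor:event} provides $\tau\in\St(\E_n)$ with
\[
 \sum_sQ_\alpha(\rho_s\|\tau)\le e^{-\gamma(r-n\eta)} .
\]
On acceptance, Bob's test outcomes, the syndrome and the hash value form a
function $z(s)$. It takes values in a set $Z$ with
\[
 \ln|Z|\le n\bigl(2q\ln|\mathsf B|+H_0+q\ln|\mathsf A|+2\eta\bigr)+O(1).
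\]
Give $z(s)$ to the adversary. If $u_Z$ is the uniform state on $Z$, then (Q2)
gives
\[
 Q_\alpha(\delta_{z(s)}\otimes\rho_s\,\|\,u_Z\otimes\tau)
 =|Z|^\gamma Q_\alpha(\rho_s\|\tau).
\]
By Lemma~\ref{lem:pa}, the secrecy error is at most
\[
 2\exp\Bigl(-\frac\gamma\alpha\bigl(r-n\eta-\ln|Z|-\ln K\bigr)\Bigr).
\]
Since $R\le\ln|\mathsf A|$, we have $r\ge n(R-q\ln|\mathsf A|-2\eta)$. Our
choices of $q$ and $K$ therefore give
$r-n\eta-\ln|Z|-\ln K\ge2n\eta-O(1)$. No constant depends on the attack or on the
public randomness on which we conditioned. Averaging over that randomness proves
(ii). \qed

\begin{remark}
The devices may also hand a system of dimension $D$ to the adversary between
rounds. This is a round with trivial output, $h_i=0$ and
$\E_i=M_D\otimes\E_{i-1}$. Since $D\,\1\otimes(\Tr\otimes\id)-\id$ is completely
positive, the choice $\Gamma_i=D\Tr\otimes\id$ gives leakage at most $2\ln D$.
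The proof above then goes through, with the key shortened by $2\ln D$ for each
such transfer. Finite-dimensional results on constrained leakage appear in
\cite{Tan}.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:cont}}\label{app}

Put $\varsigma=\Tr_F\otimes\chi_\E$ and $B=de^f$. Embed $\A$ block-diagonally in
$M_{d'}$, where $d'=\Tr\1\le d$. Averaging over the $d'^2$ Weyl unitaries shows
that $x\le d'\,\1\otimes(\Tr\otimes\id)(x)$ for every positive
$x\in\A\otimes\E$. Hence
\[
 \chi\le B\varsigma,\qquad \varsigma(\1)\le B .
\]
Let $m$ be the spectral measure of $\Delta=\Delta_{\chi,\varsigma}$ in the vector
$\varsigma^{1/2}$. Since $\Delta^{1/2}\varsigma^{1/2}=\chi^{1/2}$, the measure
$t\,m(dt)$ is a probability on $(0,\infty)$. Let $X=\ln t$ under this
probability. Then
\[
 \Ex X=D(\chi\|\varsigma)=\chi(F)-H(\A|\E)_\chi,\qquad
 Q_{1+s}(\chi\|\varsigma)\le\Ex e^{sX},
\]
where the inequality is (Q4).

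We have $\Ex e^{-X}\le\varsigma(\1)\le B$. Also $\chi^{1/2}=a\varsigma^{1/2}$ for
some $a\in\A\otimes\E$ with $\|a\|^2\le B$, and so
\[
 \Ex e^{X}=\|\Delta^{1/2}a\varsigma^{1/2}\|^2\le\|\chi^{1/2}a\|_2^2\le B .
\]
Put $\ell=\ln(2B)=v-1$. Markov's inequality gives $\Pr[|X|>x]\le e^{\ell-x}$.
Thus $|X|$ is stochastically dominated by $\ell$ plus a standard exponential
variable. The function $x\mapsto e^{sx}-1-sx$ is increasing on $[0,\infty)$, and
its value at $x$ is at most its value at $|x|$. Therefore
\[
 \Ex\bigl[e^{sX}-1-sX\bigr]\le\frac{e^{s\ell}}{1-s}-1-sv
 =\sum_{k\ge2}s^k\sum_{j\le k}\frac{\ell^j}{j!}
 \le\sum_{k\ge2}(sv)^k\le2s^2v^2 .
\]
The lemma follows from $\ln\Ex e^{sX}\le\Ex e^{sX}-1$. \qed

\end{document}
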